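# A short proof of the Lu–Zuo refinement of the Severi inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zuo proved that a minimal surface of general type and maximal Albanese dimension satisfies $K^2\ge\min\{\frac92\chi,\ 4\chi+4(q-2)\}$, and they described the equality case. We give a short proof of the whole theorem from textbook facts on curves and surfaces. It uses no slope inequality for fibrations and no bound on automorphism groups, and it does not assume the Severi inequality. A supplement, not needed for the proof, improves $\frac92$ to $\frac{24}5$.

## 1. Introduction

Throughout, $X$ is a smooth minimal complex projective surface of general type whose Albanese map $a\colon X\to A$ is generically finite onto its image, and $q=\dim A\ge2$. We write $\chi(X)=\chi(\mathcal O_X)$. The branch divisor of a double cover has *simple singularities* if all multiplicities met in its canonical resolution are at most $3$.

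**Theorem 1** (Lu–Zuo [LZ1]).

1. *We have $K_X^2\ge\min\{\frac92\chi(X),\ 4\chi(X)+4(q-2)\}$.*
2. *Suppose $K_X^2<\frac92\chi(X)$. Then $K_X^2=4\chi(X)+4(q-2)$ if and only if the canonical model of $X$ is a flat double cover of a surface $Y$, branched along a divisor $R$ with at worst simple singularities and $K_Y\cdot R=4(q-2)$, where*
   - *$Y$ is an abelian surface if $q=2$;*
   - *$Y\cong E\times B$ with $g(E)=1$ and $g(B)=q-1$ if $q\ge3$.*

### Previous work

The Severi inequality $K_X^2\ge4\chi(X)$ is due to Manetti [Ma] for ample $K_X$ and to Pardini [Pa] in general. Its equality case was settled in [LZ1] and independently by Barja, Pardini and Stoppino [BPS1]. Gu, Sun and Zhou [GSZ] extended that case to all characteristics.

The main difficulty in Theorem 1 is to find an involution of $X$ over $A$ when $K_X^2<\frac92\chi(X)$. I know of two proofs.

- Lu and Zuo fibre blow-ups of étale covers of $X$ over $\mathbb P^1$. They apply their slope inequality for fibrations that are not double covers, proved separately (see [LZ2]). They then descend the resulting involution using Sylow theory and Xiao's linear bound on automorphism groups [X2].
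- Barja, Pardini and Stoppino [BPS2] obtain the involution, in any dimension, from their theory of eventual maps and continuous rank functions.

The equality case has needed two further arguments. To exclude towers of étale double covers, [LZ1] uses theorems of Nori and Xiao on fundamental groups. That the elliptic surface in (2) is a product, rather than only isotrivial, was justified by Conti [Co] using equivariant Picard groups.

### What is new

Call an involution $\sigma$ of $X$ **good** if $a\circ\sigma=a$ and $\sigma$ fixes pointwise a curve not contracted by $a$. We prove the following directly.

**Proposition 2.** *If $X$ has no good involution, then $K_X^2\ge\frac92\chi(X)$.*

There are three simplifications.

- We filter the canonical system of an étale cover by multiples of one curve whose linear equivalence class is *Galois invariant*. Every involution that appears then descends automatically, and the inequality comes from three telescoping sums.
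- The involution comes with a fixed curve. Étale double covers therefore never arise in the classification.
- In the equality case the elliptic fibration has a section, and its Weierstrass equation shows that it is a product.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 shows that the optimal constant in Proposition 2 is $\frac{24}5$.

Several ideas are borrowed. The étale covers are Pardini's. Estimate (2) below is a form of Xiao's method [X1], and combining it with multiplication of sections is the idea of [LZ2]. Related filtrations appear in [YZ] and [BPS2]. The divisor $H$ below is used in [J] to differentiate rank functions. The induction in Section 3 is a shortened form of the one in [LZ1].

### Facts about curves

For spaces of sections $U,V$ on a smooth irreducible curve, $UV$ denotes the span of all products. We use the following facts [ACGH, Ch. III].

- **(C1)** Clifford's theorem: a line bundle of degree $0\le d\le2g-2$ on a curve of genus $g$ has $h^0\le d/2+1$.
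- **(C2)** If $U,V\ne0$, then $\dim UV\ge\dim U+\dim V-1$. (Compare vanishing orders at a point.)
- **(C3)** Castelnuovo's lemma: a general hyperplane section of an irreducible nondegenerate curve of degree $d$ in $\mathbb P^r$, $r\ge2$, imposes at least $\min\{d,2r-1\}$ conditions on quadrics.

Standard facts about surfaces are recalled where they are used.

## 2. Proof of Proposition 2

**Lemma 3.** *Let $V$ be a base point free space of sections of a line bundle of degree $d\le2g-2$ on a smooth curve $C$ of genus $g$, with $\dim V=r+1\ge2$. Let $\varphi\colon C\to C'$ be the induced map onto the normalisation of the image, and let $e=\deg\varphi$.*

- *If $e=1$, then $d\ge2r$ and $\dim V^2\ge3r$.*
- *If $e=2$ and $\varphi$ is étale, then $d\ge4r$.*
- *If $e\ge3$, then $d\ge er$.*

*In each of these cases, $d+\dim V^2\ge5r$.*

*Proof.* Suppose $e=1$. Then $r\ge2$ because $g\ge2$, and $d\ge2r$ by (C1). By (C3), the zeros of a general $s\in V$ impose at least $2r-1$ conditions on $V^2$. The subspace $sV$ vanishes on them, so $\dim V^2\ge(2r-1)+(r+1)=3r$.

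If $\varphi$ is an étale double cover, then $V$ comes from a series on $C'$ of degree $d/2\le g-1=2g(C')-2$. So $d/2\ge2r$ by (C1).

The third statement holds because a nondegenerate curve in $\mathbb P^r$ has degree at least $r$. The final claim follows, since $\dim V^2\ge2r$ by (C2). ∎

Assume now that $X$ has no good involution.

**Step 1: an invariant divisor class.** Fix a very ample divisor $\Theta$ on $A$. For $n\ge1$ put
$$X'=\{(x,z)\in X\times A:\ a(x)=nz\},$$
with projections $\nu\colon X'\to X$ and $b\colon X'\to A$. The map $\nu$ is an étale Galois cover whose group $G=A[n]$ acts by translating $z$. The surface $X'$ is connected because $\pi_1(X)\to\pi_1(A)$ is onto. Thus $X'$ is minimal of general type. Writing $K=K_{X'}$ and $\chi=\chi(X')$, we have
$$K^2=n^{2q}K_X^2,\qquad \chi=n^{2q}\chi(X),\qquad h^0(K)=\chi-1+q(X')\ge\chi>0 .$$

Put
$$H=b^*(n\Theta).$$
By the theorem of the square, translation by an $n$-torsion point preserves the linear equivalence class of $n\Theta$. Hence **$G$ preserves each linear system $|K-iH|$.**

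Multiplication by $n$ pulls $\Theta$ back to a class numerically equivalent to $n^2\Theta$. So $nH\equiv\nu^*a^*\Theta$, and
$$K\cdot H=n^{2q-1}\,K_X\cdot a^*\Theta,\qquad H^2=n^{2q-2}(a^*\Theta)^2>0 .$$
Let $N\ge0$ be the largest integer with $|K-NH|\neq\emptyset$. Since $H$ is nef, $N\le K\cdot H/H^2=O(n)$. Here and below, implied constants depend only on $X$ and $\Theta$.

**Step 2: involutions descend.** Let $0\le i<N$, and let $\phi_i$ be the rational map defined by $|K-iH|$. This system contains $D+|H|$ for an effective divisor $D$, so $b$ factors through $\phi_i$. In particular, $\phi_i$ has finite degree $e_i$ onto its image.

Suppose $e_i=2$. The covering involution $\tau_i$ is biregular, as $X'$ is minimal of general type, and $b\circ\tau_i=b$. The group $G$ permutes the fibres of $\phi_i$, so it commutes with $\tau_i$. Therefore
$$\tau_i(x,z)=(\sigma_i(x),z)$$
for an involution $\sigma_i$ of $X$ with $a\circ\sigma_i=a$. Since $\sigma_i$ is not good, the set $b(\operatorname{Fix}\tau_i)$ is finite.

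**Step 3: restriction to a curve.** For $0\le i\le N$ write $|K-iH|=|M_i|+Z_i$, where $Z_i$ is the fixed part. Then $M_i$ is nef.

Let $C\in|H|$ be the preimage under $b$ of a general member of $|n\Theta|$. By Bertini's theorem, $C$ is smooth and irreducible. It is not contained in any $Z_i$, and it avoids the finitely many base points of each $|M_i|$. By Step 2 it also avoids the fixed locus of each $\tau_i$.

Let $V_i$ be the image of the restriction of $H^0(K-iH)$ to $C$, and put $r_i=\dim V_i-1$. With its base points removed, $V_i$ has degree $d_i=M_i\cdot H$, and
$$r_i\le d_i\le K\cdot H\le2g(C)-2 .$$

Let $i<N$. There is a dense open subset of $X'$ on which the fibres of $\phi_i$ have exactly $e_i$ points and $b$ is constant on each fibre. The general curve $C$ meets this open set. Being a preimage under $b$, it meets it in a union of such fibres. So the map of $C$ defined by $V_i$ also has degree $e_i$.

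If $e_i=2$, this map is the quotient by $\tau_i|_C$, which is étale. Thus Lemma 3 applies to every $V_i$ with $i<N$.

**Step 4: three sums.** First, $h^0(K)=\sum_{i=0}^N(r_i+1)$. Since $r_0$, $r_N$ and $N$ are $O(n^{2q-1})$,
$$\sum_{0<i<N}r_i\ \ge\ \chi-O(n^{2q-1}).\tag{1}$$

Second, $|M_i+H|$ has no fixed part, so $Z_{i-1}\le Z_i$. That is, $M_{i-1}-(M_i+H)$ is linearly equivalent to an effective divisor. Nef divisors $P,Q$ with $P-Q$ effective satisfy $P^2\ge Q^2$. Hence $K^2\ge M_0^2$ and $M_{i-1}^2\ge(M_i+H)^2\ge M_i^2+2d_i$. Summing gives
$$K^2\ \ge\ 2\sum_{0<i<N}d_i.\tag{2}$$

Third, let $T_k$ be the image of the restriction of $H^0(2K-kH)$ to $C$. Then $V_i^2\subseteq T_{2i}$. Multiplication by a section of $H$ that is nonzero on $C$ embeds $T_{2i}$ in $T_{2i-1}$. The plurigenus formula $h^0(2K)=K^2+\chi$ [BHPV, VII.5] now gives
$$K^2+\chi=\sum_{k\ge0}\dim T_k\ \ge\ 2\sum_{0<i<N}\dim V_i^2.\tag{3}$$

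Add (2) and (3), and apply Lemma 3 and (1):
$$2K^2+\chi\ \ge\ 10\sum_{0<i<N}r_i\ \ge\ 10\chi-O(n^{2q-1}).$$
Dividing by $n^{2q}$ and letting $n\to\infty$ gives $2K_X^2\ge9\chi(X)$. ∎

## 3. Proof of Theorem 1

Write $\delta=K^2-4\chi$ for any smooth projective surface, and put $t=\frac12$. Part (1) says that $\delta(X)\ge\min\{t\chi(X),\,4(q-2)\}$.

Suppose first that the canonical model of $X$ is a double cover as in (2), with $R\sim2L$. Then $K_X^2=2(K_Y+L)^2$ and $\chi(X)=\frac12L\cdot(K_Y+L)$. So $\delta(X)=K_Y\cdot R=4(q-2)$.

For the remaining assertions we may assume $\delta(X)<t\chi(X)$. We use induction on the degree of $a$ onto its image. By Proposition 2, $X$ has a good involution $\sigma$. In particular, degree one does not occur.

Let $Y$ be a smooth minimal model of $X/\sigma$. Since $a$ factors rationally through $Y$, this surface has maximal Albanese dimension and irregularity $q$. Its Albanese map has smaller degree than $a$.

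The normalisation $S$ of $Y$ in $\mathbb C(X)$ is a flat double cover of $Y$, branched along a reduced divisor $R\sim2L$. Because $\sigma$ is good, $R$ has a component that is not contracted in $A$. So **$R$ has a non-rational component**.

Let $\widetilde S$ be the canonical resolution of $S$. Let $m_j\ge1$ be the integer parts of half the multiplicities of the singular points blown up. By [BHPV, III.7 and V.22],
$$K_{\widetilde S}^2=2(K_Y+L)^2-2\sum(m_j-1)^2,$$
$$\chi(X)=2\chi(Y)+\tfrac12L\cdot(K_Y+L)-\tfrac12\sum m_j(m_j-1).\tag{4}$$
With $\varepsilon=K_X^2-K_{\widetilde S}^2\ge0$, these give
$$\delta(X)=2\delta(Y)+2K_Y\cdot L+2\sum(m_j-1)+\varepsilon.\tag{5}$$

**Case A: $Y$ is of general type.** We show that $\delta(X)>4(q-2)$. By induction, part (1) holds for $Y$, so $\delta(Y)\ge0$. Curves of $K_Y$-degree zero are rational, so $K_Y\cdot L>0$.

Suppose $K_Y\cdot L>K_Y^2$. Noether's inequality and $\chi(Y)\ge1$ give $K_Y^2\ge2p_g(Y)-4\ge2(q-2)$. Then (5) gives $\delta(X)>4(q-2)$.

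Suppose instead $K_Y\cdot L\le K_Y^2$. The Hodge index theorem gives $L^2\le K_Y\cdot L$. By (5) and (4),
$$2\delta(Y)+2K_Y\cdot L\ \le\ \delta(X)\ <\ t\chi(X)\ \le\ 2t\chi(Y)+t\,K_Y\cdot L .$$
As $t\le2$, this gives $\delta(Y)<t\chi(Y)$. So $\delta(Y)\ge4(q-2)$ by induction, and (5) gives $\delta(X)>8(q-2)\ge4(q-2)$.

**Case B: $Y$ is not of general type.** We claim that $\delta(Y)=0$ and $K_Y\cdot R\ge4(q-2)$, with equality only if $Y$ is as in (2).

Since $Y$ has maximal Albanese dimension, it is abelian or properly elliptic. If it is abelian, then $q=2$ and the claim is clear.

Otherwise let $f\colon Y\to B$ be the elliptic fibration, with general fibre $F$. The line bundle $\mathcal L=(R^1f_*\mathcal O_Y)^{-1}$ has degree $\chi(Y)\ge0$, and $q=g(B)+h^0(\mathcal L^{-1})$ by the Leray spectral sequence. Maximal Albanese dimension forces $q>g(B)$. Hence
$$\mathcal L\cong\mathcal O_B,\qquad g(B)=q-1,\qquad \chi(Y)=\delta(Y)=0.$$
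The canonical bundle formula [BHPV, V.12] gives $K_Y\equiv kF$ with $k\ge2g(B)-2=2(q-2)$, and $k>0$ as $Y$ is properly elliptic. Also $L\cdot F\ge1$, since otherwise $R\cdot F=0$ and $X$ would be covered by elliptic curves. Thus
$$K_Y\cdot R=2k\,L\cdot F\ge4(q-2),$$
and equality forces $q\ge3$ and $L\cdot F=1$.

If $L\cdot F=1$, Riemann–Roch gives a rational point on the generic fibre, so $f$ has a section. Then $Y$ is the minimal resolution of a Weierstrass model $y^2=x^3+c_4x+c_6$ with $c_j\in H^0(B,\mathcal L^{j})$ [Mi, Lectures II–III]. Since $\mathcal L$ is trivial, the coefficients are constants, and $Y\cong E\times B$. This proves the claim.

By (5), $\delta(X)\ge4(q-2)$. Suppose equality holds. Then $K_Y\cdot R=4(q-2)$, the surface $Y$ is as in (2), every $m_j$ equals $1$, and $\varepsilon=0$. So $R$ has at worst simple singularities, and $X=\widetilde S\to S$ contracts only $(-2)$-curves. It contracts all of them, because $S$ is finite over $Y$, which contains no rational curve. Hence $S$ is the canonical model of $X$. ∎

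## 4. Supplement: the constant 24/5

Barja, Pardini and Stoppino ask whether their bound for Albanese maps not composed with an involution is sharp [BPS2, Introduction]. For surfaces that bound is $\frac92$. A closer look at the spaces $V_i$ and $T_k$ gives the sharp constant, which as far as I know is new.

**Theorem 4.** *Proposition 2 and Theorem 1 hold with $\frac{24}5$ in place of $\frac92$. In Proposition 2 this constant is optimal.*

*Proof.* For optimality, take a cyclic triple cover of an abelian surface branched along a smooth curve in $|3L|$, with $L$ ample. It has $K^2=12L^2$ and $\chi=\frac52L^2$. Its Albanese map has odd degree, so it is not composed with any involution.

Section 3 works unchanged with $t=\frac45$, so it suffices to improve Proposition 2. Keep the hypothesis and notation of Section 2, with $n$ large. Put $\Sigma=\sum_{0<i<N}r_i$, and write $u\gtrsim v$ for $u\ge v-O(n^{2q-1})$. By (1), it suffices to show $K^2\gtrsim\frac{24}5\Sigma$.

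**Chains of subspaces.** Choose $0\ne w\in V_N$ and a nonzero restriction $h$ to $C$ of a section of $H$. Divide $V_i$ by $wh^{N-i}$ and $T_k$ by $w^2h^{2N-k}$. They become decreasing chains of subspaces of $\mathbb C(C)$, with $1\in V_i$ and $V_iV_j\subseteq T_{i+j}$. For $i<N$ we have $e_i=[\mathbb C(C):\mathbb C(V_i)]$, so each $e_i$ divides the next. From now on set $V_i=0$ for $i\ge N$.

Let $P=(P_i)_{i\ge0}$ be a decreasing, eventually zero chain of finite-dimensional subspaces of $\mathbb C(C)$, with $P_0\ne0$. Put
$$\Delta(P)=\bigcup_{P_i\ne0}[0,i]\times[0,\dim P_i-1].$$
Its area is $|P|=\sum_{i\ge1,\,P_i\ne0}(\dim P_i-1)$. If three such chains satisfy $P_iQ_j\subseteq U_{i+j}$, then (C2) gives $\Delta(P)+\Delta(Q)\subseteq\Delta(U)$. The Brunn–Minkowski inequality for nonempty compact plane sets yields
$$|U|\ge\big(\sqrt{|P|}+\sqrt{|Q|}\big)^2.\tag{6}$$

**The first non-birational index.** If every $e_i$ equals $1$, then Lemma 3, (1) and (3) give $K^2\gtrsim5\Sigma$. If $e_0>1$, then Lemma 3 and (2) give $K^2\ge6\Sigma$. So we may assume $e_{m-1}=1<e_m$ for some $0<m<N$. Put
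$$\mathcal F=\mathbb C(V_m),\qquad \beta=\sum_{m\le i<N}r_i,$$
and choose $s\in V_{m-1}\setminus\mathcal F$.

For $V\subset\mathbb C(C)$ and $0\le j<[\mathcal F(s):\mathcal F]$, let $V^{(j)}\subset\mathcal F$ be the space of coefficients $c_j$ of the elements of $V$ of the form $c_0+\dots+c_js^j$, with $c_0,\dots,c_j\in\mathcal F$. Then $\sum_j\dim V^{(j)}=\dim(V\cap\mathcal F(s))$. Also $V_i^{(j)}V_{i'}^{(j')}\subseteq T_{i+i'}^{(j+j')}$ whenever the right side is defined.

Fix $0\le l<m$, so that $1,s\in V_l$. Define $x,y\ge0$ by $x^2=|(V^{(0)}_{l+i})_i|$ and $y^2=|(V^{(1)}_{l+i})_i|$. By (6),
$$\sum_{k>2l}\dim T_k^{(0)}\ge4x^2,\qquad \sum_{k>2l}\dim T_k^{(1)}\ge(x+y)^2.\tag{7}$$
For $1\le i\le l$, Lemma 3 gives $\dim T_{2i-1}\ge\dim T_{2i}\ge3r_i$. So (1) and the equality in (3) give
$$K^2\gtrsim5\Sigma-6\sum_{l<i<N}r_i+\sum_{k>2l}\dim T_k.\tag{8}$$
For $l=m-1$ we have $x^2=\beta$ and $y=0$. Hence
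$$K^2\gtrsim5\Sigma-\beta.\tag{9}$$

**The case $e_m\ne3$.** Here no $e_i$ with $i\ge m$ equals $1$ or $3$, so $d_i\ge4r_i$ for these $i$. Then (2) gives $K^2\ge4\Sigma+4\beta$. Adding four times (9) gives $5K^2\gtrsim24\Sigma$.

**The case $e_m=3$.** Here $\mathbb C(C)=\mathcal F(s)$. Let $l$ be the last index with $V_l^{(2)}\ne0$, or $l=0$ if there is none. Then $l<m$, and
$$\beta\le x^2,\qquad x^2+y^2\le\sum_{l<i<N}r_i\le x^2+y^2+N.$$
In particular $x^2+y^2\le\Sigma$. Put $z=\sum_{k>2l}\dim T_k^{(2)}$. By (6), $z\ge4y^2$, and also $z\ge x^2$ if $V_l^{(2)}\ne0$. From (7) and (8),
$$K^2\gtrsim5\Sigma-x^2+2xy-5y^2+z.\tag{10}$$
There are four possibilities.

- If $2x\le y$, then $\beta\le x^2\le\Sigma/5$, and (9) suffices.
- If $y/2\le x\le2y$, then (10) gives $K^2\gtrsim5\Sigma-(x-y)^2$, and $(x-y)^2\le(x^2+y^2)/5\le\Sigma/5$.
- If $x\ge2y$ and $V_l^{(2)}\ne0$, then (10) gives $K^2\gtrsim5\Sigma-y^2$, and $y^2\le\Sigma/5$.
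- If $x\ge2y$ and $V_l^{(2)}=0$, then $l=0$, so $x^2\gtrsim\frac45\Sigma$. The subseries $V_i^{(0)}=V_i\cap\mathcal F$ defines a constant map or a map of degree at least $3$. Hence $d_i\ge3(\dim V_i^{(0)}-1)$, and (2) gives $K^2\ge6x^2$.

In every case $K^2\gtrsim\frac{24}5\Sigma$. ∎

In particular, $K_X^2\ge4\chi(X)+4(q-2)$ whenever $\chi(X)\ge5(q-2)$. The corresponding range in [LZ1] is $\chi(X)\ge8(q-2)$. We do not claim that $\frac{24}5$ is optimal in Theorem 1.
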